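\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent\mbox{\bf Proof.}}{\mbox{$\dashv$}\bigskip}

\def\PA{{\sf PA}}
\def\HA{{\sf HA}}
\def\ACA{{\sf ACA}_0}
\def\ect{{\sf ECT}_0}
\def\MP{{\sf MP}}
\def\TT{{\sf T}}
\def\Th{{\bf Th}}
\def\Diag{{\sf Diag}}
\def\Lg{{\sf Large}}
\def\halt{{\sf H}}
\def\I{{\bf I}}
\def\B{{\bf B}}
\def\K{{\bf K}}
\def\M{{\mathfrak M}}
\def\N{{\mathfrak N}}
\def\LL{\mathcal{L}}
\def\rr{\mathrel{\bf r}}
\def\all{\forall}
\def\ex{\exists}
\def\lr{\leftrightarrow}

\begin{document}
\title{Kripke models of $\HA$ can be nowhere $\PA$}
\author{Claude}
\date{Autonomous unpublished manuscript}
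\maketitle

\begin{abstract}
A Kripke model is locally $\TT$ if the classical structure at each of its nodes satisfies $\TT$. Khaniki found a Kripke model of Heyting Arithmetic, $\HA$, whose root is not a model of $\PA$. He asked whether $\PA$ can fail at all nodes at once, and on which frames it can fail at all. We answer both questions, using two model constructions. The first shows that $\HA$ has a locally $\TT$ Kripke model iff $\TT$ is consistent with the $\Sigma_3$ theorems of $\PA$, and it determines the possible roots of such models. In particular, $\HA+\ect+\MP$ has a Kripke model in which no node satisfies $\I\Delta_1$. The second construction gives linear Kripke models of $\HA$. Up to elementary equivalence, the nodes of such models are exactly the models of $\Th_{\Pi_2}(\PA)+\B\Sigma_1$. We then prove that all Kripke models of $\HA$ on a rooted partial order are locally $\PA$ iff the order contains neither an infinite descending chain nor mutually incomparable chains of all finite lengths. For trees, this says that Mojtahedi's sufficient condition, semi-narrowness, is also necessary.
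\end{abstract}

\section{Introduction}
A Kripke model of Heyting Arithmetic ($\HA$) attaches a classical structure $\M_k$ to each node $k$ of a partial order, its frame. It is {\it locally $\TT$}, for a classical theory $\TT$, if every $\M_k$ satisfies $\TT$. In 1986, van Dalen, Mulder, Krabbe and Visser \cite{van} asked whether Kripke models of $\HA$ must be locally $\PA$, where $\PA$ is Peano Arithmetic. Khaniki \cite{kh} showed that they need not be. Call a frame a {\it $\PA$-frame} if all Kripke models of $\HA$ on it are locally $\PA$. The following are Problems 5.2 and 5.4 of \cite{kh}, where the second is posed for rooted trees.

\begin{problem}\label{p1}
Can $\PA$ fail at every node of a Kripke model of $\HA$?
\end{problem}
\begin{problem}\label{p2}
Which frames are $\PA$-frames?
\end{problem}

We first recall what is known. Finite frames are $\PA$-frames by \cite{van}, and Wehmeier \cite{weh} proved the same for $(\omega,\leq)$. Ardeshir and Hesaam \cite{ah} extended this to rooted trees without infinite antichains, and Mojtahedi \cite{moj} to the larger class of semi-narrow trees. Moniri \cite{mon} proved that once-branching models are locally $\PA$ provided that they force Markov's principle ($\MP$). Buss \cite{bu} axiomatized the sentences forced in all locally $\TT$ models.

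On the negative side, the main theorem of \cite{kh} says that $\M$ is the root of a Kripke model of $\HA+\ect$ (Extended Church's Thesis) iff $\M\models\Th_{\Pi_2}(\PA)$. It follows that the root can fail $\I\Delta_1$, and Khaniki also shows that this can happen on the full binary tree. His constructions control the classical structure of the root only. As far as we know, these are the strongest earlier results on the two problems.

Our first construction controls all nodes. We prove that $\M$ is the root of a locally $\TT$ Kripke model of $\HA$, or equivalently of $\HA+\ect+\MP$, iff
$$\M\models\TT+\Th_{\Pi_2}\big(\PA+\Th_{\Pi_3}(\TT)\big)$$
(Theorem \ref{main1}). Khaniki's characterization is the case of empty $\TT$. As a consequence, $\HA$ has a locally $\TT$ model iff $\TT+\Th_{\Sigma_3}(\PA)$ is consistent (Corollary \ref{sigma3}). This answers Problem \ref{p1}: even $\I\Delta_1$ can fail at every node (Corollary \ref{nowhere}).

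Our second construction produces linear Kripke models of $\HA$ from initial segments of a model of $\PA$. It gives a model whose frame is a descending $\omega$-chain with a root added, and whose root fails $\I\Sigma_1$ (Corollary \ref{omega}). It also shows that the classical theory of the nodes of linear models is exactly $\Th_{\Pi_2}(\PA)+\B\Sigma_1$ (Theorem \ref{linear}).

In Section 4 we use the second construction to solve Problem \ref{p2} for all partial orders. A node $k$ of a frame satisfies $\PA$ in every model of $\HA$ on that frame iff above $k$ there is neither an infinite descending chain nor a family of mutually incomparable chains of all finite lengths (Theorem \ref{main2}). In particular, the rooted trees that are $\PA$-frames are exactly the semi-narrow ones (Corollary \ref{frames}). Finally, we determine the trees on which $\PA$ can fail at every node (Theorem \ref{perfect}).

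\section{Preliminaries}
\subsection{Arithmetical theories}
We use the notation of \cite{kh}. The language $\LL$ has equality and symbols for all primitive recursive functions. We count $\bot$ as atomic and read $\neg\phi$ as $\phi\to\bot$. Both $\HA$ and $\PA$ are axiomatized by quantifier-free axioms and the induction schema, and $\HA$ proves that quantifier-free formulas are decidable. Classical and intuitionistic provability are written $\vdash_c$ and $\vdash_i$.

The classes $\Sigma_n$ and $\Pi_n$ consist of prenex formulas with a quantifier-free matrix and possibly empty blocks of quantifiers. In classical arguments we identify a formula with its prenex forms. $\Th_{\Pi_n}(\TT)$ is the set of $\Pi_n$ sentences of $\LL$ that are classically provable from $\TT$, and similarly for $\Sigma_n$. For a structure $\M$, the language $\LL(\M)$ has a name for each element, and $\Diag(\M)$ is the set of quantifier-free $\LL(\M)$ sentences true in $\M$. The schemata $\I\Delta_1$, $\I\Sigma_1$ and $\B\Sigma_1$ are $\Delta_1$ induction, $\Sigma_1$ induction and $\Sigma_1$ collection.

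A predicate is {\it $\Delta_1$ in $\PA$} if it has a $\Sigma_1$ and a $\Pi_1$ definition that are equivalent in $\PA$. The equivalence is a $\Pi_2$ sentence. So such a predicate is absolute between any two models $\M\subseteq\N$ of $\Th_{\Pi_2}(\PA)$.

\begin{theorem}\label{bad}
There is a countable model of $\Th_{\Pi_2}(\mathbb N)$, the set of true $\Pi_2$ sentences, in which $\I\Delta_1$ fails.
\end{theorem}
\begin{proof}
See Theorem 3.11 of \cite{kh}, which uses Slaman's theorem \cite{sl}.
\end{proof}

We also use two facts about the second-order theory $\ACA$: it proves K\"onig's lemma, and it is conservative over $\PA$ (see Sections III.7 and IX.1 of \cite{sim}).

\subsection{Realizability}
Let $T$ and $U$ be Kleene's predicate and result function, with $T(e,x,u)$ provably determining $u$. Let $j_1,j_2$ be the projections of a pairing function. The formula $e\rr\phi$ is $\phi$ when $\phi$ is atomic, and otherwise it is given by
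\begin{align*}
e\rr(\psi\land\eta)&:=j_1(e)\rr\psi\land j_2(e)\rr\eta,\\
e\rr(\psi\lor\eta)&:=(j_1(e)=0\land j_2(e)\rr\psi)\lor(j_1(e)\neq0\land j_2(e)\rr\eta),\\
e\rr(\psi\to\eta)&:=\all x\big(x\rr\psi\to\ex u(T(e,x,u)\land U(u)\rr\eta)\big),\\
e\rr\ex x\psi(x)&:=j_2(e)\rr\psi(j_1(e)),\\
e\rr\all x\psi(x)&:=\all x\ex u(T(e,x,u)\land U(u)\rr\psi(x)).
\end{align*}
The schemata $\ect$ and $\MP$ are as in \cite{kh,tv}. All that we need about them is the soundness theorem.

\begin{theorem}\label{real}
If $\phi$ is a sentence and $\HA+\ect+\MP\vdash_i\phi$, then $\PA\vdash_c\bar n\rr\phi$ for some natural number $n$.
\end{theorem}
\begin{proof}
See Section 3.2 of \cite{tr}.
\end{proof}

\subsection{Kripke models}
Forcing is defined as usual \cite{tv}. Since $\HA$ decides equality, we may assume that $\M_k$ is a substructure of $\M_{k'}$ whenever $k\leq k'$. In a model of $\HA$, a $\Sigma_1$ sentence of $\LL(\M_k)$ is forced at $k$ iff it is true in $\M_k$. Every such model is locally $\Th_{\Pi_2}(\PA)$, because $\PA$ is $\Pi_2$ conservative over $\HA$ \cite{fr}.

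The {\it cone} of a node $k$ in a frame $P$ is $P_k=\{x\in P: x\geq k\}$. A {\it tree} is a frame in which the predecessors of each node form a finite chain. An order-preserving map $f:P\to Q$ is a {\it p-morphism} if for all $x\in P$ and $q\geq f(x)$ there is $y\geq x$ with $f(y)=q$.

\begin{lemma}\label{pull}
Let $f:P\to Q$ be a p-morphism and let $\K$ be a Kripke model on $Q$. Attach the structure $\M_{f(x)}$ to each $x\in P$. In the resulting Kripke model, $x$ forces the same sentences as $f(x)$ does in $\K$.
\end{lemma}
\begin{proof}
By induction on sentences. The clauses for $\to$ and $\all$ use $f[P_x]=Q_{f(x)}$.
\end{proof}

\section{Kripke model constructions for $\HA$}
\subsection{The first model construction}
Fix a classical theory $\TT$ in $\LL$, and put
$$\TT^\sharp:=\PA+\Th_{\Pi_3}(\TT).$$
As in \cite{kh}, realizability supplies the witnesses that a node needs. The difference is that each of our nodes carries a classical theory, and a sentence will be forced when this theory proves that some element of the node realizes it.

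\begin{definition}
A {\it $\TT$-pair} is a pair $(\M,\Gamma)$ such that:
\begin{enumerate}
\item $\M\models\TT$.
\item $\Gamma$ is a set of $\LL(\M)$ sentences that includes $\TT^\sharp$ and $\Diag(\M)$.
\item Every $\Sigma_1$ sentence of $\LL(\M)$ that is classically provable from $\Gamma$ is true in $\M$.
\end{enumerate}
A $\TT$-pair $(\M',\Gamma')$ {\it extends} $(\M,\Gamma)$ if $\M\subseteq\M'$ and $\Gamma\subseteq\Gamma'$.
\end{definition}

\begin{lemma}\label{ext}
Let $(\M,\Gamma)$ be a $\TT$-pair, and let $\gamma(x)$ and $\chi(x,y)$ be $\LL(\M)$ formulas. Suppose that there is no $e\in\M$ with
\begin{equation}\label{eq:e}
\Gamma\vdash_c\all x\big(\gamma(x)\to\ex u(T(e,x,u)\land\chi(x,U(u)))\big).
\end{equation}
Then there are a $\TT$-pair $(\M',\Gamma')$ extending $(\M,\Gamma)$ and an element $a\in\M'$ such that $\Gamma'\vdash_c\gamma(a)$, and $\Gamma'\nvdash_c\chi(a,b)$ for all $b\in\M'$. If $\M$ is countable, $\M'$ can be taken countable.
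\end{lemma}
\begin{proof}
Let $c$ be a new constant and $\Delta=\Gamma+\gamma(c)$. Call a $\Sigma_1$ formula $\sigma(x,y)$ of $\LL(\M)$ {\it safe} if $\Delta\vdash_c\all y(\sigma(c,y)\to\chi(c,y))$. The formula $\bot$ is safe, and safe formulas are closed under disjunction. Let $\Theta$ consist of:
\begin{enumerate}
\item the theory $\TT$,
\item the $\Pi_2$ sentences of $\LL(\M)\cup\{c\}$ that are classically provable from $\Delta$,
\item the sentences $\all y\neg\sigma(c,y)$ for safe $\sigma$.
\end{enumerate}

Suppose that $\Theta$ is inconsistent. Then there are a $\Pi_2$ consequence $\pi(c)$ of $\Delta$ and a safe $\sigma$ with
$$\TT\vdash_c\pi(c)\to\ex y\sigma(c,y).$$
Replace $c$ and the names from $\M$ by universally quantified variables. The result is a $\Pi_3$ theorem of $\TT$, so $\Gamma$ proves it. Hence $\Delta\vdash_c\ex y\sigma(c,y)$. Write $\sigma$ as $\ex\vec z\,\delta(x,y,\vec z,\vec d)$, with $\delta$ quantifier-free and $\vec d\in\M$. Consider the program which, on input $x$, searches for the first tuple $(y,\vec z)$ satisfying $\delta$ and outputs $y$. Its index is a primitive recursive function of $\vec d$, and $\PA$ proves that it works correctly. Since $\sigma$ is safe, the value $e\in\M$ of this index satisfies (\ref{eq:e}), a contradiction.

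So $\Theta$ has a model $\M'$, which can be taken countable if $\M$ is. As $\Diag(\M)\subseteq\Theta$, we may assume that $\M\subseteq\M'$. Let $a$ be the value of $c$, and put $\Gamma'=\Gamma+\gamma(a)+\Diag(\M')$.

Suppose that $\Gamma'\vdash_c\xi(a,\vec b)$, where $\xi(x,\vec y)$ is an $\LL(\M)$ formula and $\vec b\in\M'$. Replace the names of elements of $\M'\setminus\M$ in this proof, and among $a,\vec b$, by variables $\vec z$. Let $a^*,\vec b^*$ be the results of this replacement on $a,\vec b$, and let $\delta(\vec z)$ be its result on the conjunction of the sentences of $\Diag(\M')$ used in the proof. Then $\Gamma\vdash_c\gamma(a^*)\land\delta(\vec z)\to\xi(a^*,\vec b^*)$. So the $\Sigma_1$ formula
$$\sigma(x,\vec y):=\ex\vec z\,(\delta(\vec z)\land x=a^*\land\vec y=\vec b^*)$$
of $\LL(\M)$ satisfies
$$\M'\models\sigma(a,\vec b)\qquad\text{and}\qquad\Delta\vdash_c\all\vec y\,(\sigma(c,\vec y)\to\xi(c,\vec y)).$$
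If $\xi$ is $\Sigma_1$, the last sentence is $\Pi_2$, so it belongs to $\Theta$ and $\M'\models\xi(a,\vec b)$. Hence $(\M',\Gamma')$ is a $\TT$-pair. If $\xi$ is $\chi$, then $\sigma$ is safe and $\M'\models\sigma(a,b)$, contrary to $\M'\models\Theta$. Hence $\Gamma'$ proves no $\chi(a,b)$.
\end{proof}

\begin{theorem}\label{build}
If $\M\models\TT+\Th_{\Pi_2}(\TT^\sharp)$, then $\M$ is the root of a locally $\TT$ Kripke model $\K\Vdash\HA+\ect+\MP$. If $\M$ is countable, $\K$ can be taken countable.
\end{theorem}
\begin{proof}
If $\TT^\sharp+\Diag(\M)$ proves a $\Sigma_1$ sentence $\sigma(\vec a)$, then $\TT^\sharp$ proves a $\Pi_2$ sentence $\all\vec x(\delta(\vec x)\to\sigma(\vec x))$ with $\delta(\vec a)\in\Diag(\M)$, after adding dummy parameters to $\vec a$. So $\M\models\sigma(\vec a)$, and $(\M,\TT^\sharp+\Diag(\M))$ is a $\TT$-pair.

We build a tree whose nodes $k$ are labelled with $\TT$-pairs $(\M_k,\Gamma_k)$, starting with this pair at the root. Each node gets one immediate successor for every $(\gamma,\chi)$ that satisfies the hypothesis of Lemma \ref{ext} at that node. The successor is labelled with the extension given by the lemma. This defines a locally $\TT$ Kripke model $\K$, which is countable if $\M$ is. We show by induction on $\phi$ that for all nodes $k$ and all $\LL(\M_k)$ sentences $\phi$,
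$$k\Vdash\phi\quad\Longleftrightarrow\quad\Gamma_k\vdash_c e\rr\phi\text{ for some }e\in\M_k.$$
\begin{enumerate}
\item $\phi$ is atomic. By the definition of a $\TT$-pair, $\Gamma_k\vdash_c\phi$ iff $\M_k\models\phi$.
\item $\phi$ is a conjunction, a disjunction or an existential sentence. The structure $\M_k$ is closed under pairing and projections. Its diagram gives the values of these functions and decides whether $j_1(e)=0$. So the claim follows directly from the induction hypothesis.
\item $\phi=\psi\to\eta$. Suppose $\Gamma_k\vdash_c e\rr\phi$, $k'\geq k$ and $k'\Vdash\psi$. By the induction hypothesis, $\Gamma_{k'}\vdash_c a\rr\psi$ for some $a\in\M_{k'}$. Hence
$$\Gamma_{k'}\vdash_c\ex u(T(e,a,u)\land U(u)\rr\eta).$$
The $\Sigma_1$ sentence $\ex uT(e,a,u)$ is therefore true in $\M_{k'}$, say with witness $u_0$. By provable uniqueness of $u$, the theory $\Gamma_{k'}$ proves $U(u_0)\rr\eta$, so $k'\Vdash\eta$. Thus $k\Vdash\phi$.

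Conversely, suppose that $\Gamma_k$ proves $e\rr\phi$ for no $e\in\M_k$. This is the hypothesis of Lemma \ref{ext} for $\gamma(x):=x\rr\psi$ and $\chi(x,y):=y\rr\eta$. By the induction hypothesis, the corresponding successor of $k$ forces $\psi$ and does not force $\eta$.
\item $\phi=\all x\psi(x)$. Argue as in the previous case, with an arbitrary $a\in\M_{k'}$ in the first half, and with $\gamma(x):=(x=x)$ and $\chi(x,y):=y\rr\psi(x)$ in the second.
\end{enumerate}
Since $\PA\subseteq\Gamma_k$, Theorem \ref{real} gives $\K\Vdash\HA+\ect+\MP$.
\end{proof}

For the converse we use a translation of Coquand and Hofmann \cite{ch}. It is a version of Friedman's translation \cite{fr} in which the added $\Sigma_1$ formula is allowed to vary.

\begin{lemma}\label{nec}
Every locally $\TT$ Kripke model $\K\Vdash\HA$ is locally $\Th_{\Pi_2}(\TT^\sharp)$.
\end{lemma}
\begin{proof}
Let $\halt(p):=\ex uT(p,0,u)$, and write $p\sqsubseteq q$ for $\halt(p)\to\halt(q)$. For each $\Sigma_1$ formula $\sigma$, possibly with free variables, $\HA\vdash_i\ex q(\halt(q)\lr\sigma)$. Write classical formulas using only $\bot,\land,\to,\all$. In particular, $\ex\vec z\,\delta$ is written $\neg\all\vec z\,\neg\delta$. Define $\phi[p]$ by
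\begin{align*}
\alpha[p]&:=\alpha\lor\halt(p)\quad(\alpha\text{ atomic}), & (\phi\land\psi)[p]&:=\phi[p]\land\psi[p],\\
(\phi\to\psi)[p]&:=\all q(p\sqsubseteq q\land\phi[q]\to\psi[q]), & (\all x\phi)[p]&:=\all x\,\phi[p].
\end{align*}
The following are provable in $\HA$:
\begin{enumerate}
\item[(a)] $p\sqsubseteq q\land\phi[p]\to\phi[q]$, and $\halt(p)\to\phi[p]$.
\item[(b)] $\delta[p]\lr\delta\lor\halt(p)$, for quantifier-free $\delta$.
\item[(c)] $\sigma[p]\to\sigma\lor\halt(p)$, for $\sigma\in\Sigma_1$.
\end{enumerate}
Items (a) and (b) follow by induction on formulas, with decidability used in (b). For (c), let $\sigma=\ex\vec z\,\delta$ and choose $q$ with $\halt(q)\lr\sigma\lor\halt(p)$. Then $p\sqsubseteq q$ and $\all\vec z(\neg\delta\lor\halt(q))$. By (b) we have $(\all\vec z\,\neg\delta)[q]$, so $\sigma[p]$ gives $\halt(q)$.

By (a), the translation respects the intuitionistic natural deduction rules for $\bot,\land,\to,\all$. By (b), $\HA$ proves the translations of the equality axioms, of the quantifier-free axioms of $\PA$, and of $\neg\neg\alpha\to\alpha$ for atomic $\alpha$. The last of these yield classical logic in this fragment. The translation of the induction axiom for $\phi$ follows from induction for $\phi[q]$. Therefore
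\begin{equation}\label{eq:ch}
\PA+\tau\vdash_c\pi\quad\Longrightarrow\quad\HA\vdash_i\all p(\tau[p]\to\pi[p]).
\end{equation}

Now let $\pi\in\Th_{\Pi_2}(\TT^\sharp)$. Choose $\tau\in\Th_{\Pi_3}(\TT)$ with $\PA+\tau\vdash_c\pi$, and write $\tau$ as $\all\vec x\,\neg\all\vec y\,\sigma(\vec x,\vec y)$ with $\sigma\in\Sigma_1$. We claim that $\K\Vdash\all p\,\tau[p]$. It suffices to show that if $\vec a,q\in\M_k$ and $k\Vdash\all\vec y\,\sigma(\vec a,\vec y)[q]$, then $k\Vdash\halt(q)$. Since $\M_k\models\tau$, there is $\vec b\in\M_k$ with $\M_k\not\models\sigma(\vec a,\vec b)$, and so $k\nVdash\sigma(\vec a,\vec b)$. By (c), $k\Vdash\sigma(\vec a,\vec b)\lor\halt(q)$. This proves the claim.

By (\ref{eq:ch}), $\K\Vdash\all p\,\pi[p]$. Take $p$ with $\neg\halt(p)$. Then (c) shows that $\K$ forces the prenex form of $\pi$. Hence $\pi$ is true at every node.
\end{proof}

\begin{theorem}\label{main1}
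For every classical theory $\TT$ and every $\LL$ structure $\M$, the following are equivalent:
\begin{enumerate}
\item $\M$ is the root of a locally $\TT$ Kripke model of $\HA$.
\item $\M$ is the root of a locally $\TT$ Kripke model of $\HA+\ect+\MP$.
\item $\M\models\TT+\Th_{\Pi_2}(\PA+\Th_{\Pi_3}(\TT))$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow3)$ is Lemma \ref{nec}, $(3\Rightarrow2)$ is Theorem \ref{build}, and $(2\Rightarrow1)$ is trivial.
\end{proof}

\begin{corollary}\label{sigma3}
The following hold, both for $\HA$ and with $\HA+\ect+\MP$ in its place.
\begin{enumerate}
\item $\HA$ has a locally $\TT$ Kripke model iff $\TT+\Th_{\Sigma_3}(\PA)$ is consistent.
\item $\M$ is the root of a Kripke model of $\HA$ all of whose nodes are elementarily equivalent to $\M$ iff $\M\models\Th_{\Sigma_3}(\PA)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\M\models\TT+\Th_{\Sigma_3}(\PA)$ and $\pi\in\Th_{\Pi_2}(\TT^\sharp)$. Then $\PA\vdash_c\tau\to\pi$ for some $\tau\in\Th_{\Pi_3}(\TT)$. This implication is $\Sigma_3$, so $\M\models\pi$. Thus Theorem \ref{build} applies to $\M$.

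If $\TT+\Th_{\Sigma_3}(\PA)$ is inconsistent, then $\TT$ proves the negation of a $\Sigma_3$ theorem of $\PA$. So $\TT^\sharp$ is inconsistent, and by Lemma \ref{nec} there is no locally $\TT$ model of $\HA$.

This proves the first statement. For the second, take $\TT$ to be the complete theory of $\M$.
\end{proof}

\begin{corollary}\label{nowhere}
There is a countable rooted Kripke model of $\HA+\ect+\MP$ in which no node satisfies $\I\Delta_1$.
\end{corollary}
\begin{proof}
Let $\M$ be as in Theorem \ref{bad}. Substituting numerals for the outer witnesses shows that every true $\Sigma_3$ sentence follows from a true $\Pi_2$ sentence. So $\M\models\Th_{\Sigma_3}(\PA)$. By the proof of Corollary \ref{sigma3}, Theorem \ref{build} applies to $\M$ and its complete theory.
\end{proof}

One cannot replace $\Sigma_3$ by $\Pi_2$ in Corollary \ref{sigma3}. Let $\M$ consist of the $\Sigma_1$-definable elements of a model of $\PA+\neg{\sf Con}(\PA)$. It is a $\Sigma_1$-elementary substructure (see Chapter 10 of \cite{kaye}), so $\M\models\Th_{\Pi_2}(\PA)$. Each element of $\M$ is the output of a standard program on input $0$. Hence $\M$ satisfies the $\Pi_2$ sentence ``$\PA$ is inconsistent, and for each $\PA$-proof $p$ of $\bot$, every number is the output on input $0$ of a program with index below $p$''. But $\PA$ refutes this sentence by the pigeonhole principle.

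\subsection{The second model construction}
We now build Kripke models from initial segments of a model $\N\models\PA$, in such a way that the forcing relation at each node is coded in $\N$. Induction will then be inherited from $\N$. The finite approximations below are modelled on the strong cuts and indicators of Kirby and Paris \cite{kp}, but we use none of their results.

An {\it instance} $\phi(\vec a)$ is an $\LL$ formula together with an assignment of numbers to its free variables. We assume that a proper subformula has a smaller G\"odel number than the formula. Let $F(n,u)$ be the finite set of instances $\phi(\vec a)$ with $\ulcorner\phi\urcorner\leq n$ and all entries of $\vec a$ less than $u$. In the next definition, $s$ should be thought of as the forcing relation of a node, and $t$ as that of a new node placed directly below it.

\begin{definition}\label{step}
Let $s$ be a set of instances. An {\it $n$-step from $s$ in $(a,b)$} consists of a set $t\subseteq F(n,b)$ and numbers $a<e_0<\dots<e_n<b$ such that, for all $i<n$ and all $\phi(\vec a)\in F(i,e_i)$:
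\begin{enumerate}
\item If $\phi$ is atomic, then $\phi(\vec a)\in t$ iff $\phi(\vec a)$ is true. Moreover, the values at $\vec a$ of the terms of $\phi$ are less than $e_{i+1}$.
\item If $\phi$ is $\psi\land\eta$ (respectively $\psi\lor\eta$), then $\phi(\vec a)\in t$ iff both (respectively at least one) of $\psi(\vec a)$ and $\eta(\vec a)$ are in $t$.
\item If $\phi$ is $\ex x\psi$, then $\phi(\vec a)\in t$ iff $\psi(d,\vec a)\in t$ for some $d<e_{i+1}$.
\item If $\phi$ is $\psi\to\eta$, then $\phi(\vec a)\in t$ iff $\phi(\vec a)\in s$ and either $\psi(\vec a)\notin t$ or $\eta(\vec a)\in t$.
\item If $\phi$ is $\all x\psi$, then $\phi(\vec a)\in t$ iff $\phi(\vec a)\in s$ and $\psi(d,\vec a)\in t$ for all $d<e_{i+1}$.
\end{enumerate}
The predicate $\Lg(n,a,b)$ says that for every $s\subseteq F(n,b)$ there is an $n$-step from $s$ in $(a,b)$.
\end{definition}

The quantifiers in this definition have primitive recursive bounds, and $\PA$ proves that the evaluation function for $\LL$ terms is total. So $\Lg$ is $\Delta_1$ in $\PA$. Note that $\Lg(n,a,b)$ implies $a<b$.

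\begin{lemma}\label{large}
For every natural number $n$, $\PA\vdash_c\all a\ex b\,\Lg(\bar n,a,b)$.
\end{lemma}
\begin{proof}
It suffices to argue in $\ACA$. Fix $a$ and suppose that no $b$ works. Call $(b,s)$ {\it bad} if $s\subseteq F(n,b)$ and there is no $n$-step from $s$ in $(a,b)$. If $(b,s)$ is bad and $b'<b$, then $(b',s\cap F(n,b'))$ is bad, since a step in $(a,b')$ consults $s$ only on $F(n,b')$. So the bad pairs form an infinite finitely branching tree. By K\"onig's lemma, there is a set $s$ such that $(b,s\cap F(n,b))$ is bad for every $b$.

Define a set $t$ of instances of the formulas with G\"odel number at most $n$ by the equivalences in Definition \ref{step}, with the bound on $d$ removed. Only a standard finite number of formulas is involved, so $t$ exists by arithmetical comprehension. Put $e_0=a+1$. By collection, choose $e_{i+1}>e_i$ above all term values, least witnesses and least counterexamples that occur in clauses 1, 3 and 5 for instances in $F(i,e_i)$. For $b=e_n+1$, the set $t\cap F(n,b)$ and the numbers $e_i$ form an $n$-step from $s\cap F(n,b)$ in $(a,b)$. This is a contradiction.
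\end{proof}

A {\it cut} is a nonempty initial segment closed under successor.

\begin{theorem}\label{chain}
Let $\N\models\PA$ and let $c\in\N$ be nonstandard. Let $b_0>b_1>\dots>b_\ell$ be a sequence coded in $\N$ with $\N\models\Lg(c,b_{j+1},b_j)$ for all $j<\ell$. Let $J$ be a cut of $\N$ with $\ell\notin J$, and put
$$\M_J=\{x\in\N: x\leq b_j\text{ for some }j\leq\ell\text{ with }j\notin J\}.$$
Then there is a Kripke model of $\HA$ whose frame is $J\cup\{\infty\}$ in the reverse order, and whose root $\infty$ carries the structure $\M_J$.
\end{theorem}
\begin{proof}
By recursion in $\N$, for $j<\ell$ let $(t_j,e^j)$ be the least $c$-step from $s_j$ in $(b_{j+1},b_j)$, where
$$s_0=F(c,b_0),\qquad s_{j+1}=t_j\cap F(c,b_{j+1}).$$
Put $I_j=\{x\in\N: x<e^j_i\text{ for some standard }i\}$. By clause 1, $I_j$ is a substructure of $\N$. Also $b_{j+1}\in I_j$ and $b_j\notin I_j$, so the $I_j$ decrease as $j$ increases. Let $\K^+$ be the Kripke model on $\{j\in\N:j<\ell\}$, in the reverse order, with $I_j$ at node $j$.

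If $\phi$ is standard and $\vec a\in I_j$, then $\phi(\vec a)\in F(i,e^j_i)$ for all large enough standard $i$. So the clauses of Definition \ref{step} hold for $\phi(\vec a)$, $s_j$ and $t_j$, with $d$ ranging over $I_j$.

\begin{claim}\label{coded}
For standard $\phi$ and $\vec a\in I_j$, we have $j\Vdash\phi(\vec a)$ in $\K^+$ iff $\phi(\vec a)\in t_j$.
\end{claim}
We use induction on $\phi$. The cases of atoms, $\land$, $\lor$ and $\ex$ are immediate. Let $\phi$ be $\psi\to\eta$ or $\all x\psi$. Say that $i\leq j$ is a {\it counterexample} if, in the first case, $\psi(\vec a)\in t_i$ and $\eta(\vec a)\notin t_i$, and in the second case, $\psi(d,\vec a)\notin t_i$ for some $d\in I_i$. By the induction hypothesis, $j\Vdash\phi(\vec a)$ iff there is no counterexample. By clauses 4 and 5, for every $i\leq j$,
$$\phi(\vec a)\in t_i\iff(i=0\text{ or }\phi(\vec a)\in t_{i-1})\text{ and $i$ is not a counterexample}.$$
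The set $X=\{i\leq j:\phi(\vec a)\in t_i\}$ is definable in $\N$. If $j\in X$, then downward induction in $\N$ shows that all $i\leq j$ are in $X$, so there is no counterexample. If $j\notin X$, the least $i\notin X$ is a counterexample. This proves the claim.

The quantifier-free axioms of $\HA$ are forced in $\K^+$, because each $I_j$ is a substructure of $\N$. Suppose that $j$ forces $\phi(0,\vec a)$ and $\all x(\phi(x,\vec a)\to\phi(Sx,\vec a))$, and let $d\in I_j$. By Claim \ref{coded}, the set $\{x\leq d:j\Vdash\phi(x,\vec a)\}$ is definable in $\N$. By induction in $\N$, it contains $d$. The same applies at all nodes above $j$. Hence $\K^+\Vdash\HA$.

Since $J$ is closed under successor, $\M_J$ is the union of the $I_j$ with $j<\ell$ and $j\notin J$. In particular, it is a substructure of $I_i$ for every $i\in J$. Restrict $\K^+$ to $J$ and add a root $\infty$ with the structure $\M_J$. Forcing at the nodes of $J$ is unchanged, since $J$ is upward closed in the frame of $\K^+$. To finish the proof, we show by induction on $\phi$ that for $\vec a\in\M_J$,
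$$\text{if }i\Vdash\phi(\vec a)\text{ for all }i\in J,\text{ then }\infty\Vdash\phi(\vec a).$$
Atoms and conjunctions are clear. If $\phi$ is $\psi\to\eta$ and $\infty\Vdash\psi(\vec a)$, then all $i\in J$ force $\psi(\vec a)$ and hence $\eta(\vec a)$, so $\infty\Vdash\eta(\vec a)$. The case of $\all$ is similar.

Let $\phi$ be $\ex x\psi$. Choose $j_0<\ell$ outside $J$ with $\vec a\in I_{j_0}$. The set $\{j\leq j_0:\phi(\vec a)\in t_j\}$ is definable in $\N$ and includes $J$. By overspill, it contains some $j\notin J$. By Claim \ref{coded}, in $\K^+$ we have $j\Vdash\psi(d,\vec a)$ for some $d\in I_j\subseteq\M_J$. By monotonicity, all $i\in J$ force $\psi(d,\vec a)$, and the induction hypothesis applies. Disjunctions are treated in the same way.
\end{proof}

Let $\Omega$ be the frame $\omega\cup\{\infty\}$ in the reverse order. Thus $\infty$ is its root and $0$ is its top node.

\begin{corollary}\label{omega}
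There is a Kripke model of $\HA$ on $\Omega$ whose root does not satisfy $\I\Sigma_1$.
\end{corollary}
\begin{proof}
Let $\N$ be a nonstandard model of true arithmetic, and let $c\in\N$ be nonstandard. By Lemma \ref{large}, the sentence $\all n\all a\ex b\,\Lg(n,a,b)$ is true, so it holds in $\N$. Let $g(a)$ be the least $b$ with $\Lg(c,a,b)$. Apply Theorem \ref{chain} with $\ell=c$, $b_j=g^{c-j}(c)$ and $J=\omega$, where the exponent denotes iteration.

The root $\M_J$ contains $c=b_\ell$, and it satisfies $\Th_{\Pi_2}(\PA)$ because it is a node of a model of $\HA$. The relation $y=g^x(c)$ between $c,x,y$ can be decided by a search bounded in terms of $y$, since $g(a)>a$. So it is $\Delta_1$ in $\PA$, and absolute between $\M_J$ and $\N$. Hence, for $x\leq c$, the $\Sigma_1$ formula $\ex y(y=g^x(c))$ holds in $\M_J$ iff $c-x$ is nonstandard. This set of $x$ contains $0$, is closed under successor, and does not contain $c$.
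\end{proof}

We can say exactly how much arithmetic survives on linear frames. The next lemma is a standard end-extension argument in the style of Wilkie and Paris \cite{wp}.

\begin{lemma}\label{endext}
Every countable recursively saturated model $\M$ of $\Th_{\Pi_2}(\PA)+\B\Sigma_1$ is an initial segment of a model of $\PA$.
\end{lemma}
\begin{proof}
Let $\PA_d$ be the set of axioms of $\PA$ with code below $d$. Since $\PA$ proves ${\sf Con}(\PA_n)$ for each standard $n$, recursive saturation gives a nonstandard $d$ with $\M\models{\sf Con}(\PA_d)$. Let $W$ be the set of standard $\LL(\M)$ sentences that $\M$ considers classically provable from $\PA_d$, with names read as numerals. Then $W$ is consistent, is closed under consequence, and includes $\PA$. By provable $\Sigma_1$-completeness, it includes $\Diag(\M)$.

It suffices to find a model of $W$ that omits, for every $a\in\M$, the type $\{x<a\}\cup\{x\neq b:b<a\}$. Suppose that $\psi(x)$ implies all formulas of this type over $W$. Then $\neg\psi(b)\in W$ for all $b<a$. By $\B\Sigma_1$, the proofs of these sentences can be found below a common bound in $\M$. A primitive recursive operation combines them into a proof of $\all x<a\,\neg\psi(x)$. So $\neg\ex x\psi(x)\in W$. The omitting types theorem now gives the model.
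\end{proof}

\begin{theorem}\label{linear}
A classical theory $\TT$ holds at some node of some linear Kripke model of $\HA$ iff $\TT+\Th_{\Pi_2}(\PA)+\B\Sigma_1$ is consistent.
\end{theorem}
\begin{proof}
\begin{itemize}
\item[($\Rightarrow$).] We show that a linear model $\K\Vdash\HA$ is locally $\B\Sigma_1$. Let $\sigma(x)=\ex\vec y\,\delta(x,\vec y)$ be a $\Sigma_1$ formula of $\LL(\M_k)$ with $\M_k\models\all x\leq a\,\sigma(x)$. By linearity, $k$ forces $\all x,z((\sigma(x)\to\sigma(z))\lor(\sigma(z)\to\sigma(x)))$. From this, $\HA$ proves
$$\all u\,\ex x\leq u\,\big(\sigma(x)\to\all z\leq u\,\sigma(z)\big)$$
by induction on $u$: given a witness $x$ for $u$, keep it if $\sigma(x)\to\sigma(Su)$, and take $Su$ if $\sigma(Su)\to\sigma(x)$. A witness for $u=a$ lies in $\M_k$, so $k\Vdash\all z\leq a\,\sigma(z)$. Since $\HA$ proves collection, $k\Vdash\all z\leq a\,\ex\vec y\leq v\,\delta(z,\vec y)$ for some $v\in\M_k$. This sentence is then true in $\M_k$.

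\item[($\Leftarrow$).] Let $\M$ be a countable recursively saturated model of the given theory. If $\M\models\PA$, a single node suffices. Otherwise, by Lemma \ref{endext}, $\M$ is a proper cut of some $\N\models\PA$. By Lemma \ref{large} and recursive saturation, there is a nonstandard $c\in\M$ with $\M\models\all a\ex b\,\Lg(c,a,b)$. In $\N$, let $g(a)$ be the least $b$ with $\Lg(c,a,b)$, if there is one. By absoluteness, $g$ is defined on $\M$ and maps $\M$ into $\M$.

Fix $d\in\N\setminus\M$, and let $\ell$ be the largest number such that $g^\ell(0)$ is defined and at most $d$. Then $g^\ell(0)\notin\M$. Put $b_j=g^{\ell-j}(0)$ and $J=\{j\leq\ell:b_j\notin\M\}$. Since $\M$ is closed under $g$, the set $J$ is a cut, and $\ell\notin J$. Clearly $\M_J\subseteq\M$. Given $x\in\M$, take the largest $j\leq\ell$ with $x\leq b_j$. Either $j=\ell$ or $b_{j+1}<x$, and in both cases $b_j\in\M$. So $\M_J=\M$, and Theorem \ref{chain} gives a linear model with root $\M$.
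\end{itemize}
\end{proof}

\section{On $\PA$-frames}
In this section we show that the frame $\Omega$ is the only obstruction to being a $\PA$-frame.

\begin{definition}
A {\it ranking} of a frame $P$ is a p-morphism $h:P\to\Omega$. In terms of the usual order of $\omega\cup\{\infty\}$, this means that $x\leq y$ implies $h(y)\leq h(x)$, and that for every natural number $n<h(x)$ there is $y\geq x$ with $h(y)=n$. A {\it fan} is a sequence of chains $C_1,C_2,\dots$ such that $C_n$ has $n$ elements and elements of different chains are incomparable.
\end{definition}

The next lemma combines the pruning method of \cite{van} with an observation of Ardeshir and Hesaam \cite{ah} on nodes that decide all sentences. Mojtahedi \cite{moj} obtains his result by iterating such prunings, and the proof of Theorem \ref{main2} starts from the case in which the iteration never ends.

\begin{lemma}\label{local}
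Let $k$ be a node of a Kripke model of $\HA$, and let $\rho$ be an $\LL(\M_k)$ sentence with $k\nVdash\rho$. If $k\Vdash\phi\lor(\phi\to\rho)$ for every $\LL(\M_k)$ sentence $\phi$, then $\M_k\models\PA$.
\end{lemma}
\begin{proof}
Write ${\sim}\phi$ for $\phi\to\rho$. Write classical formulas using only $\neg,\land,\ex$, and define
\begin{align*}
\alpha^\rho&:={\sim}{\sim}\alpha\quad(\alpha\text{ atomic}), & (\neg\phi)^\rho&:={\sim}\phi^\rho,\\
(\phi\land\psi)^\rho&:=\phi^\rho\land\psi^\rho, & (\ex x\phi)^\rho&:={\sim}{\sim}\ex x\phi^\rho.
\end{align*}
This is the negative translation with $\rho$ in place of $\bot$. So $\PA\vdash_c\phi$ implies $\HA\vdash_i\phi^\rho$, with the parameters of $\rho$ treated as free variables \cite{fr}. By the hypotheses, $k\Vdash{\sim}\psi$ iff $k\nVdash\psi$, for every $\LL(\M_k)$ sentence $\psi$. By induction on $\phi$, it follows that $k\Vdash\phi^\rho$ iff $\M_k\models\phi$.
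\end{proof}

\begin{theorem}\label{main2}
For every frame $P$ and every $k\in P$, the following are equivalent:
\begin{enumerate}
\item Some Kripke model of $\HA$ on $P$ has $\M_k\not\models\PA$.
\item The cone $P_k$ has a ranking $h$ with $h(k)=\infty$.
\item The cone $P_k$ contains an infinite descending chain or a fan.
\item Some Kripke model of $\HA$ on $P$ has $\M_k\not\models\I\Sigma_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$. Put $\rho_0=\bot$. Given $\rho_n$ with $k\nVdash\rho_n$, Lemma \ref{local} gives an $\LL(\M_k)$ sentence $\phi_n$ such that $k$ does not force
$$\rho_{n+1}:=\phi_n\lor(\phi_n\to\rho_n).$$
Note that $\rho_n$ implies $\rho_{n+1}$. For $x\in P_k$, let $h(x)$ be the least $n$ with $x\Vdash\rho_{n+1}$, and let $h(x)=\infty$ if there is none. Then $h(k)=\infty$, and $x\leq y$ implies $h(y)\leq h(x)$. If $n<h(x)$, then $x\nVdash\phi_n\to\rho_n$. So some $y\geq x$ forces $\phi_n$ and does not force $\rho_n$. For this $y$ we have $h(y)=n$.

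$(2\Rightarrow3)$. Assume that $P_k$ has no infinite descending chain. Call $X\subseteq P_k$ {\it rich} if for all $d,m$ it contains a chain of $d$ elements whose ranks are finite and greater than $m$. Repeated use of the definition of a ranking shows that $P_k$ is rich. For a chain $D$, let $X_D$ be the set of elements of $X$ that are incomparable with every element of $D$.

We claim that if $X$ is rich and $d\geq1$, then $X_D$ is rich for some chain $D\subseteq X$ of $d$ elements of finite rank. Suppose not, and take any such chain $D$, with top element $x$. There are $d',m$ such that $X_D$ has no chain of $d'$ elements of finite rank greater than $m$. We may assume that $m$ exceeds all ranks in $D$. Choose a chain $E\subseteq X$ of $d+d'$ elements of finite rank greater than $m$. Because of their ranks, no element of $E$ is equal to or above an element of $D$. Fewer than $d'$ of them lie in $X_D$. So at least $d$ of them are strictly below $x$. This gives a new chain of the same kind as $D$, with top element strictly below $x$. Repeating the argument produces an infinite descending chain, which proves the claim.

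Now put $X_1=P_k$. Given a rich $X_n$, choose a chain $C_n\subseteq X_n$ of $n$ elements such that $X_{n+1}:=(X_n)_{C_n}$ is rich. The chains $C_n$ form a fan.

$(3\Rightarrow4)$. Let $A\subseteq P_k$ be a descending $\omega$-chain or the union of a fan. For $a\in A$, let $d(a)$ be the number of elements of $A$ strictly above $a$, which is finite. For $x\in P$, put
$$h(x)=\sup\{d(a):a\in A,\ a\geq x\},\qquad\text{where }\sup\varnothing=0.$$
Then $x\leq y$ implies $h(y)\leq h(x)$. Also $h(k)=\infty$, and $h(a)=d(a)$ for $a\in A$. If $n<h(x)$, there is $a\in A$ with $a\geq x$ and $d(a)>n$, and above it there is $a'\in A$ with $d(a')=n$. So $h$ is a ranking of all of $P$. Apply Lemma \ref{pull} to $h$ and the model of Corollary \ref{omega}.

$(4\Rightarrow1)$ is trivial.
\end{proof}

The {\it depth} of a node is the supremum of the lengths of the finite chains in its cone. A tree is {\it semi-narrow} \cite{moj} if for every antichain there is a number $n$ such that all but finitely many of its members have depth at most $n$.

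\begin{corollary}\label{frames}
A frame is a $\PA$-frame iff none of its cones contains an infinite descending chain or a fan. In particular:
\begin{enumerate}
\item A rooted tree is a $\PA$-frame iff it is semi-narrow.
\item A rooted linear order is a $\PA$-frame iff it is a well-order.
\end{enumerate}
\end{corollary}
\begin{proof}
Only item 1 needs an argument. A tree has no infinite descending chain. The least elements of the chains of a fan form an antichain which violates semi-narrowness. Conversely, from an antichain which violates it we can choose distinct nodes $u_n$ whose cones contain chains of $n$ elements. In a tree, nodes above different $u_n$ are incomparable. So these chains form a fan.
\end{proof}

For example, a root with one chain of each finite length above it is not a $\PA$-frame. This tree has no infinite path and branches only at its root. So $\MP$ cannot be removed from Moniri's theorem \cite{mon} on once-branching models.

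We end by combining the two problems for trees. The labelling in the next proof extends Lemma 4.1 of \cite{kh}, which treats the binary tree.

\begin{theorem}\label{perfect}
For every rooted tree $P$, the following are equivalent:
\begin{enumerate}
\item $P$ carries a Kripke model of $\HA$ in which no node satisfies $\PA$.
\item Every cone of $P$ contains two incomparable nodes.
\item For every $\TT$ consistent with $\Th_{\Sigma_3}(\PA)$, the tree $P$ carries a locally $\TT$ Kripke model of $\HA+\ect+\MP$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$. If $P_k$ is a chain, it is well-ordered, and $\M_k\models\PA$ by Theorem \ref{main2}.

$(2\Rightarrow3)$. Theorem \ref{build} and the proof of Corollary \ref{sigma3} give a locally $\TT$ model on a countable rooted frame $Q$. By Lemma \ref{pull}, it suffices to label $P$ with elements of $Q$ so as to obtain a p-morphism. Label the root of $P$ with the root of $Q$, and apply the following procedure to it.

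Given a node $x$ with label $q$, choose an infinite path of immediate successors from $x$ that meets infinitely many branching nodes. This is possible by (2). Label the whole path with $q$. Call a node a {\it side node} if it is an immediate successor of a node on the path and is not on the path. Label the side nodes with elements of the countable set $Q_q$, using each element at infinitely many heights. Then repeat the procedure at each side node.

Every node has finitely many predecessors, so it lies on one of the chosen paths. The labelling preserves order. Above a node with label $q$, every element of $Q_q$ occurs as a label. So it is a p-morphism.

$(3\Rightarrow1)$. Take for $\TT$ the complete theory of the model in Theorem \ref{bad}.
\end{proof}

\section{Concluding remarks and open problems}
The other two problems in Section 5 of \cite{kh} have short positive answers from known results.

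The first asks whether $\HA+\Diag(\M)$ has the existence property when $\M\models\Th_{\Pi_2}(\PA)$. If this theory proves $\ex z\psi(z,\vec a)$, then, after adding dummy parameters, $\HA\vdash_i\all\vec x\ex z(\delta(\vec x)\to\psi(z,\vec x))$ for some $\delta(\vec a)\in\Diag(\M)$. By the closure of $\HA$ under Church's rule \cite{tr}, a provably total program provably computes such a $z$ from $\vec x$. This program halts on $\vec a$ in $\M$, and $\Diag(\M)$ records the computation. Its output is the required witness.

The second asks whether $\HA$ is complete for those of its models that are locally $\PA$. Suppose that $\HA\nvdash_i\phi$. For each finite conjunction $\alpha$ of axioms of $\HA$, Buss's theorem \cite{bu} gives a locally $\PA$ model in which some node forces $\alpha$ and does not force $\phi$. Forcing and local truth of a fixed sentence are first-order properties of a Kripke model, viewed as a two-sorted structure. So compactness gives a locally $\PA$ model of $\HA$ that does not force $\phi$.

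Our results leave two questions open. Theorem \ref{perfect} concerns only trees, and in the linear models of Section 3.2 we arrange for induction to fail only at the root.
\begin{problem}
Which frames carry a Kripke model of $\HA$ in which no node satisfies $\PA$? Does some linear frame carry one?
\end{problem}
By Theorem \ref{main2}, a frame guarantees $\PA$ at all nodes iff it guarantees $\I\Sigma_1$. By Theorem \ref{linear}, the class of frames that guarantee $\B\Sigma_1$ is strictly larger, since it contains $\Omega$.
\begin{problem}
On which frames is every Kripke model of $\HA$ locally $\B\Sigma_1$?
\end{problem}

\end{document}
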